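\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\title{Cycle packing by heaviest cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon, Fox and Sudakov proved that every graph with $n$ vertices and average degree $d$ can be decomposed into $O(n\log\log d)$ cycles and edges. We give a short proof in which the cycles are chosen greedily. The only results it assumes are Menger's theorem and the inequalities of Markov and Chernoff.
\end{abstract}

\section{Introduction}

How many cycles and single edges are needed to decompose, that is, to partition the edge set of, a graph on $n$ vertices? Erd\H{o}s and Gallai (see~\cite{EGP}) conjectured in the 1960s that the answer is $O(n)$. Two relaxations were settled long ago: Lov\'asz~\cite{L} showed that $n/2$ parts suffice if the parts are paths and cycles, and Pyber~\cite{P} showed that $n-1$ cycles and edges suffice if they may overlap. For the question itself, the best bound was $O(n\log n)$ until Conlon, Fox and Sudakov~\cite{CFS} proved the following result.

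\begin{theorem}[Conlon--Fox--Sudakov]\label{main}
A graph with $n$ vertices and average degree $d\geq 4$ has a decomposition into $O(n\log\log d)$ cycles and edges.
\end{theorem}

The condition $d\geq4$ only serves to make $\log\log d\geq1$, since a graph with $d<4$ has fewer than $2n$ edges. Buci\'c and Montgomery~\cite{BM} later improved the bound to $O(n\log^*d)$, and the conjecture has recently been proved by OpenAI~\cite{O} and by Kim~\cite{K}. These stronger results have much longer proofs. Like~\cite{CFS}, they depend on using Lov\'asz's theorem to decompose most of a graph into paths, which are then closed into cycles by routing many prescribed pairs of vertices through an expander.

Here we prove Theorem~\ref{main} without a path decomposition and without any routing. The starting point is that a graph on $n$ vertices is exhausted after $n$ steps if each step removes a cycle whose vertices cover all the remaining edges. In a well-connected graph a longest cycle nearly has this property, because any long cycle disjoint from it could be spliced into it. The difficulty is that the graph does not stay well connected as cycles are removed. We therefore give a small random set of edges a large negative weight and always remove a \emph{heaviest} cycle. Such a cycle uses few of the penalised edges, so enough of them survive to keep the graph well connected throughout.

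Several ingredients come from earlier work. The iteration in Section~\ref{general}, the splitting along sparse cuts and the idea of reserving random edges are all from~\cite{CFS}. Lemma~\ref{dfs}, which replaces the use of P\'osa's lemma there, is a standard application of depth-first search. It is close to Birmel\'e's bound on treewidth in terms of circumference~\cite{B}, and a variant appears in~\cite[Section~3]{K}. Splicing is a classical way to study longest cycles, as in~\cite{CE}, and the goal of covering the edges by the vertices of a cycle recalls the dominating cycle theorem of Nash-Williams~\cite{NW}. Heavy cycles, for weights depending on the degrees, were used for decompositions by Knierim, Larcher, Martinsson and Noever~\cite{KLMN} and by Kim~\cite{K}. What appears to be new is the penalised greedy process of Lemma~\ref{greedy} and its analysis.

Section~\ref{general} deduces Theorem~\ref{main} from a lemma about dense graphs, and Section~\ref{dense} proves that lemma. Graphs are finite and simple, logarithms are to base $2$, and $|P|$ is the number of edges of a path or cycle $P$. We have not tried to optimise constants.

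\section{General graphs}\label{general}

Our first lemma cuts a graph with no long cycle into a few small pieces.

\begin{lemma}\label{dfs}
Let $t\geq2$ be an integer and let $G$ be a graph on $n$ vertices with no cycle of length greater than $t$. Then $G$ has at most $tn$ edges, and it can be decomposed into at most $\lceil 2n/t\rceil$ subgraphs with at most $2t$ vertices each.
\end{lemma}

\begin{proof}
Run a depth-first search, which maintains a path $P$ as follows. If $P$ is empty, start it at an unvisited vertex. Otherwise, append an unvisited neighbour of its last vertex or, if there is none, delete its last vertex. Each vertex is added once and deleted once, so there are $2n$ steps. Let $W_i$ be the set of the last $t$ vertices of $P$ after step $i$, or all of them if there are fewer than $t$.

Suppose that $v$ is added at step $i$ and that $u$ is a neighbour of $v$ visited earlier. Then $u$ is still on $P$, since it could not be deleted while $v$ was unvisited. Moreover $u\in W_i$, as otherwise $uv$ would close a cycle of length greater than $t$. Thus each vertex has fewer than $t$ earlier neighbours, which gives the first assertion, and each edge lies inside some $W_i$. Since $|W_{i+1}\setminus W_i|\leq1$, any $t$ consecutive sets $W_i$ together contain at most $2t$ vertices. Divide the steps into $\lceil 2n/t\rceil$ intervals of at most $t$ steps, and assign each edge to the interval in which its later endpoint is added.
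\end{proof}

The pieces will be handled by the following lemma, whose proof occupies the next section. It takes the place of~\cite[Lemma~2.3]{CFS}.

\begin{lemma}\label{key}
Every graph on $n$ vertices can be decomposed into at most $2n$ cycles and at most $14n^{13/7}$ edges.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $t=\lceil d\rceil$, so that $2\leq t\leq n$. Remove cycles of length greater than $t$ for as long as possible. As there are $dn/2$ edges, at most $n$ cycles are removed. Lemma~\ref{dfs} decomposes what is left into at most $3n/t$ graphs on at most $2t$ vertices, and Lemma~\ref{key} decomposes each of these into at most $4t$ cycles and $56t^{13/7}$ edges. So, after removing at most $13n$ cycles in all, we are left with average degree at most $336t^{6/7}$. This is at most $d^{7/8}$ if $d$ exceeds a suitable absolute constant $d_0\geq4$.

Repeat this step while the average degree exceeds $d_0$. After $j$ rounds it is at most $d^{(7/8)^j}$, so there are $O(\log\log d)$ rounds, each using at most $13n$ cycles. At most $d_0n/2$ edges then remain, and we take them as single edges.
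\end{proof}

\section{Proof of Lemma~\ref{key}}\label{dense}

We use Menger's theorem~\cite{M} in the following form: the maximum number of vertex-disjoint paths between two vertex sets equals the minimum size of a set of vertices meeting every path between them. We also use Chernoff's inequality (see~\cite[Theorem~2.1]{JLR}): a binomial random variable with mean $\mu$ is less than $\mu/2$ with probability at most $e^{-\mu/8}$.

The weight $w(H)$ of a subgraph $H$ is the sum of the weights of its edges. We first show that a cycle which is disjoint from a heaviest cycle, but well connected to it, must be light.

\begin{lemma}\label{splice}
Let $G$ be a graph on $n$ vertices with edge weights in $[-\lambda,\lambda]$, and let $C$ be a cycle of maximum weight. If a cycle $D$ is vertex-disjoint from $C$ and is joined to $C$ by $r\geq2$ vertex-disjoint paths, then $w(D)\leq6\lambda n/r$.
\end{lemma}

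\begin{proof}
Shorten the paths so that they meet $C\cup D$ only at their ends, and label them $P_1,\dots,P_r$ in the cyclic order of their ends on $C$. Let $A_j$ be the arc of $C$ leading from $P_j$ to $P_{j+1}$, with indices modulo $r$. Then
\[
\sum_{j=1}^r\bigl(|A_j|+|P_j|+|P_{j+1}|\bigr)=|C|+2\sum_{j=1}^r|P_j|\leq3n,
\]
so for some $j$ the paths $A_j$, $P_j$ and $P_{j+1}$ have at most $3n/r$ edges in total. In $C$, replace $A_j$ by $P_j$, the heavier arc of $D$ between $P_j$ and $P_{j+1}$, and $P_{j+1}$. The result is a cycle of weight at least $w(C)+w(D)/2-3\lambda n/r$. This is at most $w(C)$ by the choice of $C$, and the lemma follows.
\end{proof}

Fix a real number $k\geq2$. Call a cycle \emph{long} if it has more than $6k^6$ vertices, and call a cut \emph{large} if each of its two sides has more than $6k^6$ vertices. The next lemma, which is the heart of the proof, deals with graphs in which no large cut is sparse.

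\begin{lemma}\label{greedy}
Let $G$ be a graph on $n\leq k^7$ vertices in which every large cut has at least $6k^{12}$ edges. Then $G$ can be decomposed into at most $2n$ cycles and at most $13k^6n$ edges.
\end{lemma}

\begin{proof}
Colour each edge red with probability $1/k$ and blue otherwise, independently. By Chernoff's inequality, the probability that some large cut has fewer than $3k^{11}$ red edges is at most $2^{k^7}e^{-3k^{11}/4}<1/2$. By Markov's inequality, the probability that there are more than $n^2/k$ red edges is at most $1/2$. We may therefore fix a colouring with at most $n^2/k\leq k^6n$ red edges, of which at least $3k^{11}$ lie in each large cut.

Give the blue edges weight $1$ and the red edges weight $-k^3$. Starting with $G_1=G$, let $C_i$ be a cycle of maximum weight in $G_i$ and let $G_{i+1}=G_i-E(C_i)$. Stop as soon as there is no long blue cycle left or $2n$ cycles have been removed.

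Each $C_i$ has weight more than $6k^6$, because $G_i$ contains a long blue cycle. Hence $C_i$ is long and, its weight being positive, it has at most $n/k^3\leq k^4$ red edges. So at most $2nk^4\leq2k^{11}$ red edges are ever removed, and every large cut of every $G_i$ has at least $k^{11}$ edges.

\begin{claim}
For each cycle $C_i$, the graph $G_i-V(C_i)$ contains no long blue cycle.
\end{claim}

Suppose that $D$ is such a cycle, and let $S$ be any set of vertices meeting every path from $C_i$ to $D$ in $G_i$. Let $X$ consist of $V(C_i)$ and all vertices that can be reached from $V(C_i)\setminus S$ in $G_i-S$. Then $X$ contains $V(C_i)$ and avoids $V(D)$, so it is one side of a large cut. Every edge of $G_i$ in this cut has an endpoint in $S$. Hence $|S|n\geq k^{11}$, and so $|S|\geq k^4$. By Menger's theorem, $G_i$ contains at least $k^4$ vertex-disjoint paths from $C_i$ to $D$. Lemma~\ref{splice} now gives $|D|=w(D)\leq6k^3n/k^4\leq6k^6$, a contradiction which proves the claim.

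Let $B$ be the graph of blue edges remaining at the end. It suffices to show that $e(B)\leq12k^6n$. If $B$ has no long cycle, this follows from Lemma~\ref{dfs} with $t=\lfloor6k^6\rfloor$. Otherwise $2n$ cycles were removed, and by the claim and Lemma~\ref{dfs} each of the $2n$ graphs $B-V(C_i)$ has at most $6k^6n$ edges. Since the cycles $C_i$ are edge-disjoint, each vertex lies on fewer than $n/2$ of them, so each edge of $B$ belongs to at least $n$ of the graphs $B-V(C_i)$. Therefore
\[
n\cdot e(B)\leq\sum_{i=1}^{2n}e\bigl(B-V(C_i)\bigr)\leq2n\cdot6k^6n,
\]
as required.
\end{proof}

It remains to split an arbitrary graph into graphs of this kind.

\begin{proof}[Proof of Lemma~\ref{key}]
Let $k=n^{1/7}$. If $k<2$, the graph has at most $k^{14}/2\leq k^{13}$ edges and we are done, so assume that $k\geq2$. Begin with all the vertices in one part. Whenever the graph induced by some part has a large cut with fewer than $6k^{12}$ edges, set those edges aside and replace the part by the two sides of the cut. Every part created in this way has more than $6k^6$ vertices, so there are at most $k/6$ splits and at most $k^{13}$ edges are set aside. Now apply Lemma~\ref{greedy}, with the same $k$, to each of the final parts. Their sizes sum to $n$, so altogether we use at most $2n$ cycles and at most $k^{13}+13k^6n=14n^{13/7}$ edges.
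\end{proof}

\section{Concluding remarks}

For large $n$, the counterpart of Lemma~\ref{key} in~\cite{CFS} uses at most $n/2$ cycles and $n^{2-1/10}$ edges. Our version leaves fewer edges but allows four times as many cycles, which affects only the implied constant in Theorem~\ref{main}.

The argument as it stands does not recover the stronger bounds of~\cite{BM,K,O}. Since $r\leq|D|$ in Lemma~\ref{splice}, that lemma says nothing about cycles $D$ of length below $\sqrt n$, so one round can only reduce the average degree to a power of itself. It would be interesting to know whether a different choice of weights leads to a comparably short proof of the linear bound.

\begin{thebibliography}{99}

\bibitem{B} E. Birmel\'e, Tree-width and circumference of graphs, \emph{J. Graph Theory} \textbf{43} (2003), 24--25.

\bibitem{BM} M. Buci\'c and R. Montgomery, Towards the Erd\H{o}s--Gallai cycle decomposition conjecture, \emph{Adv. Math.} \textbf{437} (2024), 109434.

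\bibitem{CE} V. Chv\'atal and P. Erd\H{o}s, A note on Hamiltonian circuits, \emph{Discrete Math.} \textbf{2} (1972), 111--113.

\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, Cycle packing, \emph{Random Structures Algorithms} \textbf{45} (2014), 608--626.

\bibitem{EGP} P. Erd\H{o}s, A. W. Goodman and L. P\'osa, The representation of a graph by set intersections, \emph{Canad. J. Math.} \textbf{18} (1966), 106--112.

\bibitem{JLR} S. Janson, T. {\L}uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, New York, 2000.

\bibitem{K} J. Kim, A proof of the Erd\H{o}s--Gallai cycle decomposition conjecture, arXiv:2610.07840, 2026.

\bibitem{KLMN} C. Knierim, M. Larcher, A. Martinsson and A. Noever, Long cycles, heavy cycles and cycle decompositions in digraphs, \emph{J. Combin. Theory Ser. B} \textbf{148} (2021), 125--148.

\bibitem{L} L. Lov\'asz, On covering of graphs, in \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, New York, 1968, 231--236.

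\bibitem{M} K. Menger, Zur allgemeinen Kurventheorie, \emph{Fund. Math.} \textbf{10} (1927), 96--115.

\bibitem{NW} C. St. J. A. Nash-Williams, Edge-disjoint Hamiltonian circuits in graphs with vertices of large valency, in \emph{Studies in Pure Mathematics}, Academic Press, London, 1971, 157--183.

\bibitem{O} OpenAI, A linear cycle-and-edge decomposition of every graph, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{P} L. Pyber, An Erd\H{o}s--Gallai conjecture, \emph{Combinatorica} \textbf{5} (1985), 67--79.

\end{thebibliography}

\end{document}
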